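\documentclass[11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage[letterpaper]{geometry}

\title{Super-exponential distortion from a single pentagon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\disto}[2]{\delta_{#1}^{#2}}

\begin{document}

\begin{abstract}
We give a short proof of the result of Barnard, Brady and Dani that a free
subgroup of a 2-dimensional CAT($-1$) group can be distorted like any iterated
exponential, or more than all of them. Each 2-cell is a single regular
pentagon, and one link computation covers all the examples.
\end{abstract}

\maketitle

\section{Introduction}

This note gives a simpler proof of the two theorems of Barnard, Brady and Dani
\cite{BBD} on distorted free subgroups of CAT($-1$) groups. Hyperbolic groups
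with these distortions were found by Mitra \cite{mitra}. The examples in
\cite{BBD} are assembled from building blocks. The relators of a block are cut
from a long word of Wise with no repeated two-letter subword, each $2$-cell is
tiled by several pentagons, and the details of the link condition are left to
\cite{wise}. The blocks are shown to contain highly convex subgroups and are
glued along these by induction, and the last example needs a link argument of
its own. Goswami and Verma \cite{GV} follow the same plan with squares. One
could instead appeal to the theorem of Gromov and Brown that uniformly
$C'(1/6)$ groups are CAT($-1$), but its proof \cite{brown} requires folding
the $2$-cells and analysing the new links.

Our observation is that a relator needs to be controlled in only five places.
We make each $2$-cell one right-angled pentagon, put two-letter words that are
used nowhere else at its five vertices, and let the rest of the relator run
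straight along the sides. Repetition along the sides does no harm, so we can
fill them with a single letter. The result is one list of relations, every
finite part of which presents a CAT($-1$) group. No long word, tiling,
convexity or gluing is needed, and the link condition is checked in full in
one paragraph.

The idea of placing right angles at unrepeated positive two-letter words is
Wise's \cite{wise}. The algebraic form of the presentations, the test words for
the lower bounds and the use of a retraction for the upper bound come from
\cite{BBD}, which builds on \cite{mitra}. What is different here is the choice
of relators and of the metric.

Write $|g|_G$ for word length in a finitely generated group $G$. A finitely
generated subgroup $H$ has \emph{distortion}
\[
\disto HG(n)=\max\{\,|h|_H : h\in H,\ |h|_G\le n\,\}.
\]
As usual, $\alpha\simeq\beta$ means that
$\alpha(n)\le C\beta(Cn+C)+Cn+C$ for some $C$, and vice versa. Superscripts on
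functions denote iteration, and $F(A)$ is the free group on $A$. We quote two
standard facts.

\smallskip
\noindent\emph{The link condition} \cite[II.5.2, II.5.6]{BH}. A finite
piecewise hyperbolic $2$-complex is locally CAT($-1$) if every embedded cycle in
every vertex link has length at least $2\pi$. Its universal cover is then
CAT($-1$) \cite[II.4.1]{BH}, and its fundamental group is a $2$-dimensional
CAT($-1$) group.

\smallskip
\noindent\emph{Britton's lemma} \cite[IV.2]{LS}. A group $K$ embeds in any HNN
extension with stable letters $x$ and relations $xbx^{-1}=\phi_x(b)$,
$b\in B_x$, where $B_x\le K$ and $\phi_x\colon B_x\to K$ is injective. If a
word involves stable letters and represents an element of $K$, then it has a
subword $xux^{-1}$ with $u\in B_x$ or $x^{-1}ux$ with $u\in\phi_x(B_x)$, where
$u$ is a word in the generators of $K$.

\section{The pentagon relations}

Take disjoint alphabets $\{s\},A_0,A_1,A_2,\dots$ with $|A_k|=10^{k+2}$, and
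single out one letter $z_k$ in each $A_k$.

\begin{defn}[Corners and pentagon words]
A \emph{corner} in $A_k$ is a two-letter word $pq$ with
$p,q\in A_k\setminus\{z_k\}$. There are $(|A_k|-1)^2\ge|A_k|^2/2$ corners, so
we can choose $|A_k|^2/10$ quintuples $(c_1,\dots,c_5)$ of them without using
any corner twice. Each chosen quintuple gives a \emph{pentagon word}
\[
c_1\,z_k^3\,c_2\,z_k^3\,c_3\,z_k^3\,c_4\,z_k^3\,c_5,
\]
which is a positive word of length $22$ in $A_k$.
\end{defn}

Since $|A_0|^2/10=|A_1|$, and $|A_k|^2/10=|A_{k-1}||A_k|$ for $k\ge1$, we can
use each pentagon word exactly once as a right-hand side in the following
families of relations:
\begin{align*}
R_0:&\quad sys^{-1}=W_{sy} &&(y\in A_1;\ W_{sy}\text{ a word in }A_0),\\
R_k:&\quad xyx^{-1}=W_{xy} &&(x\in A_{k-1},\ y\in A_k;\ W_{xy}\text{ a word in }A_k),
\quad k\ge1.
\end{align*}
The substitutions $y\mapsto W_{xy}$ define homomorphisms
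$\phi_s\colon F(A_1)\to F(A_0)$ and, for $x\in A_{k-1}$,
$\phi_x\colon F(A_k)\to F(A_k)$.

\begin{prop}\label{pentagon}
These relations have the following properties.
\begin{enumerate}
\item Any finite set of them, on the letters it involves, has a presentation
$2$-complex that carries a locally CAT($-1$) metric.
\item Each $\phi_x$, including $\phi_s$, satisfies
$|g|\le|\phi_x(g)|\le22|g|$ for all $g$. In particular it is injective.
\end{enumerate}
\end{prop}

\begin{proof}
Write the corners of $W_{xy}$ as $c_i=p_iq_i$ and put $z=z_k$, where $W_{xy}$
is a word in $A_k$. (We allow $x=s$.) Cutting the cyclic relator
$W_{xy}\,xy^{-1}x^{-1}$ in the middle of each corner gives five words of
length five:
\[
q_1z^3p_2,\qquad q_2z^3p_3,\qquad q_3z^3p_4,\qquad q_4z^3p_5,\qquad
q_5\,xy^{-1}x^{-1}p_1 .
\]
Take as its $2$-cell the regular right-angled hyperbolic pentagon, with each
side divided into five equal edges and labelled by one of these words. All
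edges have the same length, so this metrizes the presentation complex. (To get
a complex of triangles, cone each cell from its centre; the new links are
circles of length $2\pi$.)

The link of the base vertex has vertices $a^-$ and $a^+$ for the start and end
of each generator $a$, and an edge for each occurrence of a two-letter subword
in a cyclic relator. The edge is \emph{short}, of length $\pi/2$, at the five
corners, and has length $\pi$ everywhere else. No edge is a loop, as the
relators are cyclically reduced. So a cycle of length less than $2\pi$ is
either a triangle of short edges or a bigon with a short edge. The short edge
of a corner $pq$ joins $p^+$ to $q^-$, so the short edges form a bipartite
graph and there is no such triangle. A second edge from $p^+$ to $q^-$ would
come from another occurrence of $(pq)^{\pm1}$. But no corner is used twice, and
every other two-letter subword of a relator either contains some $z_k$ or
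mixes two alphabets. So there is no such bigon, and (1) follows from the link
condition.

For (2), apply $\phi_x$ letter by letter to a reduced word $g$. Distinct
pentagon words begin with distinct corners and end with distinct corners, so at
most one letter cancels from each end of each factor $W_{xy}^{\pm1}$. Hence the
reduced length lies between $20|g|$ and $22|g|$.
\end{proof}

Put $f(n)=22^n$. Both of our lower bounds come from one consequence of $R_k$,
for $k\ge1$:
\begin{equation}\label{grow}
\parbox{0.85\textwidth}{if $u$ is a positive word of length $m$ in $A_{k-1}$,
then $uz_ku^{-1}$ equals a positive word of length $f(m)$ in $A_k$.}
\end{equation}
Indeed, each of the $m$ conjugations replaces every letter by a positive word
of length $22$.

\section{Iterated exponential distortion}

We first use $R_1,\dots,R_l$. Each alphabet acts on the next one by
conjugation, and each such step contributes exactly one exponential.

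\begin{thm}\label{iterated}
For every $l\ge1$, the group
\[
H_l=\langle A_0,\dots,A_l\mid R_1,\dots,R_l\rangle
\]
is a $2$-dimensional CAT($-1$) group in which $A_l$ generates a free subgroup
$F$ with $\disto F{H_l}\simeq\exp^l$.
\end{thm}

We shall prove that
\begin{equation}\label{bounds}
\disto F{H_l}(n)\;\le\;f^l(n)\;\le\;\disto F{H_l}\bigl(2^l(n+1)\bigr).
\end{equation}
This is enough: the inequality $5f(t)\le e^{5t}$ for $t\ge1$ gives, by
induction, $\exp^l(n)\le f^l(n)\le\frac15\exp^l(5n)$ for $n\ge1$.

\begin{proof}
Proposition~\ref{pentagon}(1) shows that $H_l$ is a $2$-dimensional CAT($-1$)
group. For $0\le k\le l$ let
\[
K_k=\langle A_k,\dots,A_l\mid R_{k+1},\dots,R_l\rangle .
\]
Deleting all letters outside $A_k$ makes every relator of $K_k$ freely trivial.
So $F(A_k)$ embeds in $K_k$, and deletion is a retraction onto it. By
Proposition~\ref{pentagon}(2), $K_{k-1}$ is therefore an HNN extension of $K_k$,
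with stable letters $x\in A_{k-1}$ and monomorphisms $\phi_x$ of $F(A_k)$. Thus
\[
F=F(A_l)=K_l\le K_{l-1}\le\dots\le K_0=H_l .
\]

For the second inequality in \eqref{bounds}, let $u_0=z_0^n$ and
$u_k=u_{k-1}z_ku_{k-1}^{-1}$. As written, $u_l$ has length $2^l(n+1)-1$. By
\eqref{grow} it equals a positive word of length $f^l(n)$ in $A_l$, and
positive words are reduced.

For the first inequality, it suffices to show that
$|g|_{K_k}\le f(|g|_{K_{k-1}})$ for $g\in K_k$ and $1\le k\le l$. Take a word of
length $n$ for $g$ in the generators of $K_{k-1}$. If it involves stable
letters, Britton's lemma gives a subword $x^{\pm1}ux^{\mp1}$ equal to
$\phi_x^{\pm1}(u)$, where $u$ is a word in the generators of $K_k$ that
represents an element of $F(A_k)$. By the retraction, we may delete from $u$ all
letters outside $A_k$. By Proposition~\ref{pentagon}(2), the subword can then be
replaced by a word in $A_k$ of length at most $22|u|$. This removes two stable
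letters and multiplies the total length by at most $22$. After at most $n/2$
such steps we have a word for $g$ in the generators of $K_k$, of length at most
$22^{n/2}n\le f(n)$.
\end{proof}

\section{Distortion beyond every iterated exponential}

We now use $R_0$. The letter $s$ carries positive words in $A_1$ back to
positive words in $A_0$, so \eqref{grow} can be applied as often as we like
within one group.

\begin{thm}\label{tower}
The group
\[
G=\langle s,A_0,A_1\mid R_0,R_1\rangle
\]
is a $2$-dimensional CAT($-1$) group in which $A_0$ generates a free subgroup
$H$ whose distortion outgrows every iterated exponential: for all $l$ and $C$
we have $\disto HG(N)>\exp^l(CN)$ once $N$ is large enough.
\end{thm}

\begin{proof}
Again the geometric statement is Proposition~\ref{pentagon}(1). We saw above that
$F(A_0)$ and $F(A_1)$ embed in $H_1$. By Proposition~\ref{pentagon}(2), $G$ is the
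HNN extension of $H_1$ along $\phi_s$, so $H=F(A_0)$ embeds in $G$.

Let $v_0=z_0^n$ and $v_k=s\,v_{k-1}z_1v_{k-1}^{-1}\,s^{-1}$. As written, $v_k$
has length $2^k(n+3)-3$. If $v_{k-1}$ equals a positive word of length $m$ in
$A_0$, then by \eqref{grow} and $R_0$, $v_k$ equals a positive word of length
$22f(m)$ in $A_0$. Hence
\[
\disto HG\bigl(2^k(n+3)\bigr)\ge f^k(n)\qquad\text{for all }k,n\ge1 .
\]
Given $l$ and a large $N$, take $k=l+1$ and $n=\lfloor N/2^k\rfloor-3$. Then
$\disto HG(N)\ge\exp^l(e^n)$, and $e^n>CN$ when $N$ is large enough.
\end{proof}

\end{document}
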